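\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{\Omega}}
\newcommand{\tm}{\tilde{m}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Finiteness of BMS Measure by a First Exit Argument]{An Elementary Proof that Strongly Positively Recurrent GPS Systems Have Finite Bowen--Margulis--Sullivan Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wen proved that a strongly positively recurrent convergence group with a continuous Gromov--Patterson--Sullivan system has a divergent Poincar\'e series and a finite Bowen--Margulis--Sullivan measure. We give a short proof under the same hypotheses. Divergence follows by cutting flow segments at their first exit from a ball and summing a geometric series. Finiteness follows by covering the flow space with excursions. The proof needs neither Patterson's construction, nor Kac's lemma, nor the Hopf--Tsuji--Sullivan dichotomy.
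\end{abstract}

\maketitle

\section{Introduction}

Mixing, equidistribution and counting theorems for discrete groups usually begin with the assumption that the Bowen--Margulis--Sullivan (BMS) measure is finite; see Roblin \cite{Roblin} and Blayac--Canary--Zhu--Zimmer \cite{BCZZ2}. One therefore wants criteria for finiteness that can be read off from the group.

Sullivan \cite{Sullivan} established finiteness for geometrically finite Kleinian groups. In variable negative curvature, Dal'bo--Otal--Peign\'e \cite{DOP} obtained it from a gap between the critical exponent of the group and those of its parabolic subgroups. In higher rank, the relatively Anosov case is due to Kim--Oh \cite{KO} and to \cite{BCZZ2}. For negatively curved manifolds that need not be geometrically finite, Pit--Schapira \cite{PS} characterized finiteness by a series indexed by the excursions out of a compact set. Schapira--Tapie \cite{ST} deduced finiteness from an entropy gap at infinity, called strong positive recurrence (SPR), and Coulon--Dougall--Schapira--Tapie \cite{CDST} treated Gromov hyperbolic spaces.

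Wen \cite{Wen} recently carried these criteria over to the Gromov--Patterson--Sullivan (GPS) systems of \cite{BCZZ}. The purpose of this paper is to give a short and elementary proof of Wen's theorem.

We describe the setting briefly; the definitions are in Sections \ref{background}--\ref{spr}. A convergence group $\Gamma$ carries a GPS system with magnitude $\nm{\cdot}$ and critical exponent $\delta<\infty$. A second cocycle, with magnitude $\nm{\cdot}'$, defines a flow space $\Omega=\Gamma\backslash\tO$ with a BMS measure $m$. For a compact set $K\subset\tO$, the set $\Gamma_K\subset\Gamma$ records the flow segments that travel from one translate of $K$ to the next. The group is SPR if $\Gamma_K$ has critical exponent less than $\delta$ for a suitably large $K$. The main result is \cite[Theorem 4.8]{Wen}.

\begin{thm*}[Theorem \ref{main}]
If $\Gamma$ is SPR and $\nm{\gamma}'=O(e^{\eps\nm{\gamma}})$ for every $\eps>0$, then $m(\Omega)$ is finite.
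\end{thm*}

For a transverse subgroup of a semisimple Lie group, one takes both magnitudes to be $\phi(\kappa(\gamma))$, where $\kappa$ is the Cartan projection and $\phi$ is a linear functional as in \cite{BCZZ2}. The second hypothesis is then automatic. Along the way we reprove \cite[Theorems 4.9 and 3.3]{Wen}.

\begin{thm*}[Theorem \ref{divergence}]
If $\Gamma$ is SPR, then $\sum_{\gamma\in\Gamma}e^{-\delta\nm{\gamma}}=\infty$.
\end{thm*}

\begin{thm*}[Theorem \ref{pr}]
If $\sum_{\gamma\in\Gamma}e^{-\delta\nm{\gamma}}=\infty$ and $\sum_{g\in\Gamma_K}\nm{g}'e^{-\delta\nm{g}}<\infty$ for some compact set $K$ of positive measure, then $m(\Omega)$ is finite.
\end{thm*}

In \cite{Wen}, following \cite{ST}, divergence is proved by estimating Patterson's approximating measures near the non-conical limit points. This requires fellow-travelling lemmas for nested compact sets and a compactification of $\tO$. Finiteness is then derived from the Hopf--Tsuji--Sullivan dichotomy and Kac's lemma.

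Our proof of divergence involves no measure. We cut a flow segment at its first visit to a translate $\beta K$ with $\nm{\beta}>R$. The elements $\beta$ that arise form a set $A_R$, and repeated cutting bounds the Poincar\'e series of $\Gamma$ by a geometric series whose ratio is a fixed multiple of the Poincar\'e series of $A_R$. So the latter cannot be small at exponents below $\delta$. By the SPR condition it is continuous at $\delta$, and at $\delta$ it is bounded by a tail of the Poincar\'e series of $\Gamma$. Hence these tails do not tend to zero. For finiteness, a bounded overlap argument shows that almost every flow line is a union of excursions, and we add up the measures of the excursions. We use a single compact set throughout, and Lemma \ref{segment} is the only estimate on flow segments that we need.

Several ideas come from earlier work. The closest precedent for proving divergence by counting is Yang's theorem \cite[Theorem B]{Yang}, which derives purely exponential growth from a gap at infinity for isometric actions with a contracting element. Related counting arguments appear in \cite{DPPS,ACT} and, for flows with specification, in \cite{CTW}. These works are not set in the framework of GPS systems, and we need much less than the uniform counting bounds of \cite{Yang,CTW}. The first exit iteration is borrowed from percolation theory, where it goes back to Hammersley \cite{Ham}; see also Duminil-Copin--Tassion \cite{DCT}. Summing over excursions is the idea of \cite{PS}, and our covering is the easy half of their use of Kac's lemma. Lemma \ref{returns} adapts a classical type of argument showing that divergence forces conical limit points to have full measure; compare \cite{Nicholls,Tukia2}. Lemmas \ref{segment} and \ref{connect} are variants of \cite[Lemmas 2.16 and 4.2]{Wen}, and are proved here in full.

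Section \ref{background} collects the background and proves the estimate on flow segments. Section \ref{finite} treats positive recurrence. Section \ref{spr} proves divergence and the main theorem.

\section{Background}\label{background}

\subsection{Convergence Group Action}
Let $M$ be a compact metrizable space and let $\Gamma\subset\mathrm{Homeo}(M)$ be a \emph{convergence group}: every sequence of distinct elements has a subsequence that converges to a constant, locally uniformly off one point. These constants form the limit set $\Lambda$. We assume that $\Gamma$ is non-elementary, that is, $\#\Lambda\geq3$.

By \cite[Proposition 2.3]{BCZZ}, the set $X=\Gamma\sqcup M$ has a compact metrizable topology, extending that of $M$, in which the points of $\Gamma$ are isolated and accumulate exactly on $\Lambda$. Moreover, if $\gamma_n\to a\in M$ and $\gamma_n^{-1}\to b\in M$, then $\gamma_n\to a$ locally uniformly on $X\setminus\{b\}$. Fix a metric $d$ for this topology, and write $B_\eps(z)$ for open balls in $X$.

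\begin{fact}\label{conv}\leavevmode
\begin{enumerate}
\item For each $\eps>0$, all but finitely many $\gamma\in\Gamma$ map $X\setminus B_\eps(\gamma^{-1})$ into $B_\eps(\gamma)$.
\item If an open subset of $X$ meets $\Lambda$, then finitely many of its translates cover $X$.
\item There are $\eps_0>0$ and a finite set $F_0\subset\Gamma$ such that, for every $\gamma\in\Gamma$, some $\gamma f$ with $f\in F_0$ has two fixed points in $\Lambda$ at distance greater than $\eps_0$.
\end{enumerate}
\end{fact}

Part (1) restates the convergence property, by compactness of $X$. Part (2) holds because $X$ is compact and every orbit accumulates at every point of $\Lambda$ \cite[Theorem 2S]{Tukia}. Part (3) is contained in \cite[Lemma 2.4]{BCZZ}; it enters only through the definition of SPR.

\subsection{Cocycles and GPS Systems}
A \emph{continuous cocycle} is a function $\tau\colon\Gamma\times M\to\R$, continuous in the second variable, with $\tau(gh,x)=\tau(g,hx)+\tau(h,x)$. It is \emph{proper} if $\tau(\gamma_n,\gamma_n^+)\to+\infty$ for all sequences of distinct loxodromic elements whose attracting and repelling points $\gamma_n^\pm$ stay a definite distance apart. It is \emph{expanding} if it is proper and has a \emph{magnitude} $\nm{\cdot}_\tau\colon\Gamma\to\R$ such that, for every $\eps>0$,
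\begin{equation}\label{expanding}
\sup\Big\{\big|\tau(\gamma,x)-\nm{\gamma}_\tau\big| \;:\; \gamma\in\Gamma,\ x\in M,\ d(x,\gamma^{-1})\geq\eps\Big\}<\infty .
\end{equation}

For $Y\subset M$, let $Y^{(2)}$ be the set of pairs of distinct points of $Y$. A \emph{continuous GPS system} consists of proper continuous cocycles $\sigma,\bar\sigma$ and a locally bounded Borel function $G\colon M^{(2)}\to\R$ with
\[
\sigma(\gamma,x)+\bar\sigma(\gamma,y)=G(\gamma x,\gamma y)-G(x,y).
\]

\begin{fact}[{\cite[Propositions 3.3 and 3.4]{BCZZ}}]\label{cocycle}\leavevmode
\begin{enumerate}
\item If $\tau$ is expanding, then $\{\gamma:\nm{\gamma}_\tau\leq R\}$ is finite for every $R$.
\item If $\tau$ is expanding and $f\in\Gamma$, then $\nm{f\gamma}_\tau-\nm{\gamma}_\tau$ and $\nm{\gamma f}_\tau-\nm{\gamma}_\tau$ are bounded functions of $\gamma$.
\item In a GPS system, $\sigma$ and $\bar\sigma$ are expanding and $\nm{\gamma^{-1}}_{\bar\sigma}-\nm{\gamma}_\sigma$ is bounded.
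\end{enumerate}
\end{fact}

From now on we fix a continuous GPS system $(\sigma,\bar\sigma,G)$ and an expanding continuous cocycle $\sigma'$. We abbreviate $\nm{\cdot}=\nm{\cdot}_\sigma$ and $\nm{\cdot}'=\nm{\cdot}_{\sigma'}$. Adding constants to the magnitudes affects none of our hypotheses or conclusions, so we take both to be at least $1$. For $A\subset\Gamma$, put
\[
Q_A(s)=\sum_{\gamma\in A}e^{-s\nm{\gamma}},\qquad \delta(A)=\inf\{s>0: Q_A(s)<\infty\}.
\]
We assume that $\delta:=\delta(\Gamma)$ is finite.

\subsection{The Flow Space}
Let $\tO=\Lambda^{(2)}\times\R$, with the commuting actions
\[
\psi^t(x,y,u)=(x,y,u+t),\qquad \gamma(x,y,u)=\big(\gamma x,\gamma y,u+\sigma'(\gamma,x)\big),
\]
and let $\Omega=\Gamma\backslash\tO$. The \emph{flow line} of $(x,y)$ is $\{(x,y)\}\times\R$, and we refer to the last coordinate as time. For $K\subset\tO$, let $\hK$ be its projection to $\Lambda^{(2)}$.

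\begin{lemma}\label{segment}
For every compact $K\subset\tO$ there is $C>0$ with the following property. If $v=(x,y,u)\in K$, $t\geq0$ and $\psi^t(v)\in\gamma K$, then
\[
\big|\sigma(\gamma,\gamma^{-1}x)-\nm{\gamma}\big|\leq C\qquad\text{and}\qquad\big|t-\nm{\gamma}'\big|\leq C .
\]
\end{lemma}

\begin{proof}
Choose $r,L>0$ such that $d(x,y)\geq2r$ and $|u|\leq L$ on $K$. Write $\gamma^{-1}\psi^t(v)=(x',y',u')\in K$. Then
\[
\sigma'(\gamma,x')=-\sigma'(\gamma^{-1},x)=t+u-u' .
\]
So by \eqref{expanding} it suffices to bound $d(x',\gamma^{-1})$ below in terms of $K$. Each element of $\Gamma$ has positive distance from $M$, so we may discard a finite set of elements $\gamma$ depending only on $K$.

Since $\sigma'(\gamma^{-1},x)\leq2L$, \eqref{expanding} and Fact \ref{cocycle}(1) give $d(x,\gamma)<r$ outside such a finite set. Then $d(y,\gamma)>r$, so $d(y',\gamma^{-1})<r$ outside a further finite set by Fact \ref{conv}(1). Hence $d(x',\gamma^{-1})>r$.
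\end{proof}

The case $t=0$ shows that $\Gamma$ acts properly on $\tO$. In particular, \emph{any union of translates of a compact set is closed}.

\subsection{Patterson--Sullivan and BMS Measures}
Let $\mu$ and $\bar\mu$ be Patterson--Sullivan measures of dimension $\delta$ for $\sigma$ and $\bar\sigma$, supported on $\Lambda$. Thus $\mu$ is a probability measure with
\begin{equation}\label{conformal}
\mu(\gamma E)=\int_E e^{-\delta\sigma(\gamma,x)}\,d\mu(x)
\end{equation}
for all $\gamma\in\Gamma$ and all Borel sets $E$, and likewise for $\bar\mu$ and $\bar\sigma$. Such measures exist by \cite[Theorem 4.1]{BCZZ}, and any choice will do. By Fact \ref{conv}(2), both have support equal to $\Lambda$.

The measures $\nu=e^{\delta G}\mu\otimes\bar\mu$ on $\Lambda^{(2)}$ and $\tm=\nu\otimes du$ on $\tO$ are $\Gamma$-invariant. The \emph{BMS measure} $m$ is the quotient of $\tm$ on $\Omega$. All we use about the quotient is that the image in $\Omega$ of a Borel set $E\subset\tO$ has measure at most $\tm(E)$.

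\section{Positive Recurrence and Finite BMS Measure}\label{finite}

For a compact set $K\subset\tO$, let $\Gamma_K$ be the set of $g\in\Gamma$ for which there are $v\in K$ and $t\geq0$ with
\[
\psi^t(v)\in gK\qquad\text{and}\qquad\psi^{[0,t]}(v)\cap\Gamma K\subset K\cup gK .
\]
We will use this definition in the following form.
\begin{itemize}
\item[($*$)] If a flow segment, possibly of length zero, starts in $\alpha K$, ends in $\beta K$, and misses $\Gamma K$ strictly between its endpoints, then $\alpha^{-1}\beta\in\Gamma_K$.
\end{itemize}

\begin{defn}[Positive Recurrence {\cite{Wen}}]
The group $\Gamma$ is \emph{positive recurrent} with respect to $K$ if $Q_\Gamma(\delta)=\infty$ and $\sum_{g\in\Gamma_K}\nm{g}'e^{-\delta\nm{g}}<\infty$.
\end{defn}

\begin{thm}\label{pr}
If $\Gamma$ is positive recurrent with respect to a compact set $K\subset\tO$ with $\nu(\hK)>0$, then $m(\Omega)<\infty$.
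\end{thm}

The condition $\nu(\hK)>0$ holds if $\tm(K)>0$, and also if $\hK$ has non-empty interior. Positivity of the measure of $K$ is not listed in the statement of \cite[Theorem 3.3]{Wen}, but it is assumed in the proof there. Some such condition is needed, since $\Gamma_K$ is empty when $K$ is.

\begin{prop}\label{recurrence}
If $Q_\Gamma(\delta)=\infty$ and $K$ is compact with $\nu(\hK)>0$, then $\nu$-almost every flow line meets $\Gamma K$ at a set of times that is unbounded above and below.
\end{prop}

The main theorem needs this only when $\hK$ has non-empty interior. In that case it follows from the next lemma.

\begin{lemma}\label{returns}
Suppose $Q_\Gamma(\delta)=\infty$. Let $a,b\in\Lambda$ and $0<4\eps\leq d(a,b)$. For $\mu$-almost every $x\in B_\eps(a)$, infinitely many $\gamma\in\Gamma\cap B_{2\eps}(b)$ satisfy $\gamma x\in B_\eps(a)$. The same holds for $\bar\mu$.
\end{lemma}

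\begin{proof}
Let $F=F^{-1}$ be a finite subset of $\Gamma$ containing the exceptions to Fact \ref{conv}(1). Let $N$ be the set of $x\in\Lambda\cap B_\eps(a)$ such that every $\gamma\in\Gamma\cap B_{2\eps}(b)$ with $\gamma x\in B_\eps(a)$ lies in $F$. As there are countably many choices of $F$, it suffices to show that $\mu(N)=0$.

Put $V=\Gamma\cap B_\eps(b)$. Suppose that $\alpha,\beta\in V$ and that $\alpha^{-1}N$ meets $\beta^{-1}N$. Then $h=\beta\alpha^{-1}$ and its inverse each send a point of $N$ into $N$. If $h\notin F$, then $d(\alpha,h^{-1})<\eps$ or $d(\beta,h)<\eps$, because $h\alpha=\beta$. So one of $h^{\pm1}$ lies in $B_{2\eps}(b)\setminus F$, contrary to the definition of $N$. Thus $h\in F$, and no point lies in more than $\#F$ of the sets $\alpha^{-1}N$ with $\alpha\in V$.

Since $d(N,V)\geq\eps$, \eqref{conformal} and \eqref{expanding} give a constant $c>0$ with
\[
\#F\geq\sum_{\alpha\in V}\mu(\alpha^{-1}N)\geq c\,\mu(N)\sum_{\alpha\in V}e^{-\delta\nm{\alpha^{-1}}}.
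\]
Finitely many left translates of $V$ cover $\Gamma$, so the last series diverges by Fact \ref{cocycle}(2). Hence $\mu(N)=0$. By Fact \ref{cocycle}(3), the same proof applies to $\bar\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{recurrence}]
\emph{Case 1: $\hK$ has non-empty interior.} Choose $a,b,\eps$ as in Lemma \ref{returns} such that $\hK$ contains every pair of limit points in $B_{3\eps}(a)\times B_{3\eps}(b)$. Let $x\in\Lambda\cap B_\eps(a)$ satisfy the conclusion of the lemma, with distinct elements $\gamma_n$, and let $y\in\Lambda\setminus\{x\}$.

Since $d(\gamma_nx,\gamma_n)\geq\eps$, Fact \ref{conv}(1) gives $\gamma_n^{-1}\to x$, and then $d(\gamma_ny,\gamma_n)\to0$. So $(\gamma_nx,\gamma_ny)\in\hK$ for large $n$. The flow line of $(x,y)$ therefore meets $\gamma_n^{-1}K$ at a time
\[
t_n=-\sigma'(\gamma_n,x)+O(1)=\sigma'(\gamma_n^{-1},\gamma_nx)+O(1)=\nm{\gamma_n^{-1}}'+O(1)\to+\infty .
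\]
Now consider the set of all $x\in\Lambda$ such that, for every $y\neq x$, the visiting times of the flow line of $(x,y)$ are unbounded above. This set is $\Gamma$-invariant and contains $\mu$-almost every point of $B_\eps(a)$. By Fact \ref{conv}(2) it has full $\mu$-measure.

For negative times, apply the lemma to $\bar\mu$ with $a$ and $b$ exchanged. For $\bar\mu$-almost every $y\in B_\eps(b)$ we obtain elements with $\gamma_n^{-1}\to y$ and $(\gamma_nx,\gamma_ny)\in\hK$ for each $x\in\Lambda\setminus\{y\}$ and all large $n$. This time $t_n=-\sigma'(\gamma_n,x)+O(1)=-\nm{\gamma_n}'+O(1)\to-\infty$, and we conclude in the same way.

\emph{Case 2: general $K$} (not used in Section \ref{spr}). Here we quote the dichotomy \cite[Theorem 1.8]{BCZZ}: if $Q_\Gamma(\delta)=\infty$, then the action of $\Gamma$ on $(\Lambda^{(2)},\nu)$ is ergodic and conservative. By ergodicity, almost every flow line meets $\Gamma K$. Let $W$ be the Borel set of pairs whose flow line has a last point in $\Gamma K$, with that point in $K$. If $\gamma W$ meets $W$, then $\gamma K$ meets $K$, which happens for only finitely many $\gamma$. Conservativity gives $\nu(W)=0$. So the set $\Gamma W$ of lines with a last visit is null. The same argument applies to first visits.
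\end{proof}

\begin{proof}[Proof of Theorem \ref{pr}]
Take $C$ from Lemma \ref{segment}, and let $|u|\leq L$ on $K$. For $g\in\Gamma_K$, put
\begin{align*}
S_g&=\{x\in\Lambda:\sigma(g,g^{-1}x)\geq\nm{g}-C\},\\
E_g&=\{(x,y)\in\hK: x\in S_g\}\times\big[-L,\ L+C+\nm{g}'\big].
\end{align*}
By Lemma \ref{segment}, $E_g$ contains every flow segment from $K$ to $gK$. Applying \eqref{conformal} to $g^{-1}S_g$ gives $\mu(S_g)\leq e^{\delta C}e^{-\delta\nm{g}}$. Since $G$ is bounded on $\hK$, there is a constant $C'$ with
\[
\tm(E_g)\leq C'\nm{g}'e^{-\delta\nm{g}}\qquad\text{for all }g\in\Gamma_K .
\]
By Proposition \ref{recurrence}, almost every $w\in\tO$ lies on a flow line that visits $\Gamma K$ both before and after $w$. Let $\alpha K$ contain the last visit at or before $w$, and let $\beta K$ contain the first visit at or after $w$. Then $g=\alpha^{-1}\beta\in\Gamma_K$ by ($*$), and $\alpha^{-1}w\in E_g$. So the images of the sets $E_g$ cover $\Omega$ up to a null set, and
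\[
m(\Omega)\leq\sum_{g\in\Gamma_K}\tm(E_g)\leq C'\sum_{g\in\Gamma_K}\nm{g}'e^{-\delta\nm{g}}<\infty.\qedhere
\]
\end{proof}

\section{Strong Positive Recurrence}\label{spr}

\subsection{Entropy at Infinity}
We recall the definitions of \cite[Section 4]{Wen}. With $\eps_0$ and $F_0$ as in Fact \ref{conv}(3), let $r_0>0$ be the minimum of $\eps_0$ and of the distances $d(fx,fy)$, where $f\in F_0$ and $x,y\in M$ satisfy $d(x,y)\geq\eps_0$. Put
\[
K_0=\{(x,y,0)\in\tO: d(x,y)\geq r_0\}.
\]

\begin{defn}
The \emph{entropy at infinity} $\delta_\infty$ is the infimum of $\delta(\Gamma_K)$ over all compact sets $K\subset\tO$ containing $K_0$. The group $\Gamma$ is \emph{strongly positively recurrent} (SPR) if $\delta_\infty<\delta$.
\end{defn}

Only the following two properties of $K_0$ matter.

\begin{lemma}\label{connect}
The set $\hK_0$ has non-empty interior. For all but finitely many $\gamma\in\Gamma$, there are $v\in K_0$ and $t\geq0$ with $\psi^t(v)\in\gamma K_0$.
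\end{lemma}

\begin{proof}
Given $\gamma$, let $p,q$ be the fixed points of $\gamma f$ provided by Fact \ref{conv}(3). Since $d(p,q)>r_0$, the pair $(p,q)$ is interior to $\hK_0$. Also $d(fp,fq)\geq r_0$, so after exchanging $p$ and $q$ if necessary we have $d(fp,\gamma^{-1})\geq r_0/2$. By \eqref{expanding} and Fact \ref{cocycle}(1), $t=\sigma'(\gamma,fp)$ is positive for all but finitely many $\gamma$. Finally, $\psi^t(p,q,0)=\gamma(fp,fq,0)\in\gamma K_0$.
\end{proof}

\subsection{Finiteness and Divergence for SPR Groups}

\begin{thm}\label{main}
Suppose that $\Gamma$ is SPR, and that for every $\eps>0$ there is $C_\eps$ with $\nm{\gamma}'\leq C_\eps e^{\eps\nm{\gamma}}$ for all $\gamma\in\Gamma$. Then $m(\Omega)<\infty$.
\end{thm}

The main step needs no relation between the two magnitudes.

\begin{thm}\label{divergence}
If $\Gamma$ is SPR, then $Q_\Gamma(\delta)=\infty$.
\end{thm}

\begin{proof}
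Fix a compact set $K\supset K_0$ with $\delta(\Gamma_K)<\delta$, and take $C$ from Lemma \ref{segment}. Let $R\geq3C+1$ be so large that the finite set $D_R=\{\gamma:\nm{\gamma}\leq R\}$ contains the identity and the exceptions to Lemma \ref{connect}. Put
\[
A_R=(D_R\,\Gamma_K)\setminus D_R .
\]
We claim that for every $\gamma\notin D_R$ there is $\beta\in A_R$ with
\begin{equation}\label{exit}
\nm{\beta}+\nm{\beta^{-1}\gamma}\leq\nm{\gamma}+3C .
\end{equation}

Take a flow segment from $K$ to $\gamma K$, lying on the flow line of $(x,y)$. Consider its first point that lies in some $\beta K$ with $\beta\notin D_R$, and then the last point, at or before that one, that lies in some $\alpha K$ with $\alpha\in D_R$. Both exist because unions of translates of $K$ are closed. The segment misses $\Gamma K$ strictly between these two points. So $\alpha^{-1}\beta\in\Gamma_K$ by ($*$), and $\beta\in A_R$. The cocycle identity reads
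\[
\sigma(\gamma,\gamma^{-1}x)=\sigma(\beta,\beta^{-1}x)+\sigma(\beta^{-1}\gamma,\gamma^{-1}x).
\]
Apply Lemma \ref{segment} to the whole segment, to its part from $K$ to $\beta K$, and to the $\beta^{-1}$-translate of the remaining part. The three terms are then within $C$ of $\nm{\gamma}$, $\nm{\beta}$ and $\nm{\beta^{-1}\gamma}$ respectively. This proves \eqref{exit}.

Since $\nm{\beta}>3C+1$, we have $\nm{\beta^{-1}\gamma}<\nm{\gamma}-1$, so iterating the claim terminates. Every $\gamma\in\Gamma$ is therefore a product $\beta_1\cdots\beta_nh$ with $n\geq0$, $\beta_i\in A_R$, $h\in D_R$ and
\[
\nm{\gamma}\geq\nm{h}+\sum_{i=1}^n\big(\nm{\beta_i}-3C\big).
\]
Summing over all such products gives, for $s>0$,
\[
Q_\Gamma(s)\leq Q_{D_R}(s)\sum_{n\geq0}\big(e^{3Cs}Q_{A_R}(s)\big)^n .
\]
For $0<s<\delta$ the left side is infinite, so $Q_{A_R}(s)\geq e^{-3Cs}$.

The set $A_R$ lies in finitely many translates of $\Gamma_K$. By Fact \ref{cocycle}(2), $Q_{A_R}(s)$ is finite for $s>\delta(\Gamma_K)$. As $\delta(\Gamma_K)<\delta$, dominated convergence allows us to let $s$ increase to $\delta$, and we obtain
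\[
\sum_{\nm{\gamma}>R}e^{-\delta\nm{\gamma}}\geq Q_{A_R}(\delta)\geq e^{-3C\delta}.
\]
This holds for all large $R$, with $C$ independent of $R$. Hence $Q_\Gamma(\delta)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a compact set $K\supset K_0$ and $\eps>0$ with $\delta(\Gamma_K)<\delta-\eps$. Then
\[
\sum_{g\in\Gamma_K}\nm{g}'e^{-\delta\nm{g}}\leq C_\eps\,Q_{\Gamma_K}(\delta-\eps)<\infty .
\]
Together with Theorem \ref{divergence}, this shows that $\Gamma$ is positive recurrent with respect to $K$. By Lemma \ref{connect}, $\hK$ has non-empty interior, so Theorem \ref{pr} gives $m(\Omega)<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACT} G. Arzhantseva, C. Cashen and J. Tao, \emph{Growth tight actions}, Pacific J. Math. 278 (2015), 1--49.

\bibitem{BCZZ} P.-L. Blayac, R. Canary, F. Zhu and A. Zimmer, \emph{Patterson--Sullivan theory for coarse cocycles}, arXiv:2404.09713. Results are numbered as they are cited in \cite{Wen}.

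\bibitem{BCZZ2} P.-L. Blayac, R. Canary, F. Zhu and A. Zimmer, \emph{Counting, mixing and equidistribution for GPS systems with applications to relatively Anosov groups}, arXiv:2404.09718.

\bibitem{CTW} V. Climenhaga, D. J. Thompson and T. Wang, \emph{Thermodynamic formalism for non-compact systems with expansivity and specification}, arXiv:2606.20405.

\bibitem{CDST} R. Coulon, R. Dougall, B. Schapira and S. Tapie, \emph{Twisted Patterson--Sullivan measures and applications to amenability and coverings}, arXiv:1809.10881.

\bibitem{DOP} F. Dal'bo, J.-P. Otal and M. Peign\'e, \emph{S\'eries de Poincar\'e des groupes g\'eom\'etriquement finis}, Israel J. Math. 118 (2000), 109--124.

\bibitem{DPPS} F. Dal'bo, M. Peign\'e, J.-C. Picaud and A. Sambusetti, \emph{On the growth of quotients of Kleinian groups}, Ergodic Theory Dynam. Systems 31 (2011), 835--851.

\bibitem{DCT} H. Duminil-Copin and V. Tassion, \emph{A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model}, Comm. Math. Phys. 343 (2016), 725--745.

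\bibitem{Ham} J. M. Hammersley, \emph{Percolation processes: lower bounds for the critical probability}, Ann. Math. Statist. 28 (1957), 790--795.

\bibitem{KO} D. M. Kim and H. Oh, \emph{Relatively Anosov groups: finiteness, measure of maximal entropy, and reparameterization}, J. Reine Angew. Math. (2025), 91--142.

\bibitem{Nicholls} P. J. Nicholls, \emph{The ergodic theory of discrete groups}, London Math. Soc. Lecture Note Ser. 143, Cambridge University Press, 1989.

\bibitem{PS} V. Pit and B. Schapira, \emph{Finiteness of Gibbs measures on noncompact manifolds with pinched negative curvature}, Ann. Inst. Fourier 68 (2018), 457--510.

\bibitem{Roblin} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

\bibitem{ST} B. Schapira and S. Tapie, \emph{Regularity of entropy, geodesic currents and entropy at infinity}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021), 1--68.

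\bibitem{Sullivan} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. 153 (1984), 259--277.

\bibitem{Tukia} P. Tukia, \emph{Convergence groups and Gromov's metric hyperbolic spaces}, New Zealand J. Math. 23 (1994), 157--187.

\bibitem{Tukia2} P. Tukia, \emph{The Poincar\'e series and the conformal measure of conical and Myrberg limit points}, J. Anal. Math. 62 (1994), 241--259.

\bibitem{Wen} R. Wen, \emph{Finiteness of Bowen--Margulis--Sullivan measure for Gromov--Patterson--Sullivan systems}, arXiv:2604.03982.

\bibitem{Yang} W. Yang, \emph{Statistically convex-cocompact actions of groups with contracting elements}, Int. Math. Res. Not. (2019), no. 23, 7259--7323.

\end{thebibliography}

\end{document}
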